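\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Communication-Proof Coordination\\ with Many Actions and Many Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An equilibrium is strongly communication-proof if, whatever the players have said, more talk cannot produce a Pareto improvement. Heller and Kuzmics (2024) characterized these equilibria in two-player, two-action coordination games with private values. This paper characterizes them for any numbers of players and actions. They are exactly the equilibria in which the players always coordinate, on an action that maximizes a weighted sum of payoffs. The weights may depend on the messages, and each player's weight may depend on her own type. Equivalently, once the messages are sent, not even a planner who observes all types can find a Pareto improvement. With three or more actions, these equilibria can reveal the intensity of preferences, only random dictatorships are robust to all beliefs, and weak communication-proofness no longer rules out miscoordination.
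\end{abstract}

\section{Introduction}

This paper characterizes the strongly communication-proof equilibria of coordination games with private values, for any finite numbers of players and actions. As an example, think of several firms that must adopt one of several standards. Each firm privately knows its value for each standard, and the firms talk before choosing. An equilibrium is \emph{strongly} communication-proof if no further round of cheap talk can lead to a Pareto-improving equilibrium. It is \emph{weakly} communication-proof if every such improvement can itself be improved upon in the same way.

Heller and Kuzmics (2024, Theorem 1; henceforth HK) solve the case of two players and two actions. There the two notions coincide, and they amount to three properties: the players always coordinate, a common favorite is always chosen, and only ordinal information affects the outcome.

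Two obstacles appear with more actions. First, HK improve on any miscoordinated play with one of three fixed strategies, which ask the players only for their favorites. With more actions a player may be using an action that is neither her best nor her worst, and this argument no longer applies. Second, coordinated play can be inefficient even when no type profile agrees on a better action, or on a better lottery (Example \ref{ex:five}). An improvement must then elicit private information and make some types lose against some opponents.

The main result (Theorem \ref{thm:main}) overcomes both obstacles. An equilibrium is strongly communication-proof if and only if it is coordinated and satisfies a weighted-utilitarian condition, which I call welfare consistency. This holds if and only if play after every message profile is efficient among \emph{all} type-contingent outcomes, incentive compatible or not. Thus, whenever a fully informed planner can find a Pareto improvement, so can one round of unmediated talk. Neither symmetry nor full support is needed.

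I then determine what else in the two-action theory survives. With three actions, communication-proof equilibria can use cardinal information and need not be efficient before the messages are sent. With three or more actions, only random dictatorships are communication-proof for all type distributions (Proposition \ref{prop:robust}). The weak and strong notions coincide for all distributions if and only if there are two actions (Theorem \ref{thm:weak}). Finally, with at least three players the main result allows arbitrary miscoordination payoffs, provided that they lie below the coordination payoffs (Proposition \ref{prop:general}).

\paragraph{Relationship to the literature}
Communication-proofness is due to Blume and Sobel (1995), and its strong and weak versions are due to HK. The extended working paper of Heller and Kuzmics (2021) also considers larger games. As I recall its results, it extends the two-action theorem to more players. For two players and more actions it gives partial results: fair random dictatorship is communication-proof, and there are necessary conditions on play after identical messages or under a common favorite. I claim no novelty for these cases and do not rely on them.

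Type-dependent welfare weights are the standard tool for interim efficiency (Holmstr\"om and Myerson, 1983), and efficiency given revealed information is studied by Forges (1994). I use the jointly controlled lotteries of Aumann, Maschler and Stearns (1968). Example \ref{ex:compromise} is in the spirit of B\"orgers and Postl (2009) and Kim (2017), who study the use of preference intensities without transfers. Proposition \ref{prop:robust} is an application of Hylland's (1980) theorem. Kikuchi and Koriyama (2023) show that, with full support, only dictatorships are both incentive compatible and ex-ante efficient. Efficiency after communication is far less restrictive.

\paragraph{Structure}
Sections \ref{sec:model}--\ref{sec:cp} present the model, three key properties, and the solution concepts. Section \ref{sec:main} states the main result. Section \ref{sec:eff} treats efficiency and robustness, Section \ref{sec:weak} the weak notion, and Section \ref{sec:general} general miscoordination payoffs. Section \ref{sec:concl} concludes. The formal proofs are in Appendix \ref{app}.

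\section{Model}\label{sec:model}

\paragraph{Players and types}
There are $n\ge2$ players and a set $A$ of $k\ge2$ actions. Player $i$ privately observes a type $u^i$ in
\[
U=\Big\{u\in\R^A_{++}:\ \sum_{a\in A}u_a=1\Big\}.
\]
Types are independent, and the distribution $F_i$ of $u^i$ has a density $f_i$. Write $F=(F_1,\dots,F_n)$. I repeatedly use the fact that
\begin{equation}\label{eq:null}
\{u\in U: y\cdot u=0\}\text{ is a null set for every nonzero }y\in\R^A.
\end{equation}
In particular, almost every type has a unique favorite action.

\paragraph{Payoffs}
Type $u$ earns $u_a$ if all players choose $a$, and earns $0$ if their choices are not all equal. Denote this game by $\Gamma(F)$. For $n=k=2$ it is the game of HK.

\paragraph{Pre-play communication and strategies}
Before acting, the players simultaneously send costless public messages from finite sets $M_i$. Let $M=\prod_iM_i$. A strategy of player $i$ consists of a measurable message function $\mu_i:U\to\Delta(M_i)$ and a measurable action function $\xi_i:U\times M\to\Delta(A)$.

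I assume that every message is sent with positive probability. This does not restrict equilibrium play, since unused messages can be deleted, or added as synonyms of used ones.

After $m\in M$ the types are still independent, and that of player $i$ has a density proportional to $f_i(u)\mu_i(m_i\mid u)$. Denote these posteriors by $F^m$. A type's \emph{continuation payoff} is her expected payoff conditional on $m$.

\section{Equilibrium Strategies and Three Key Properties}\label{sec:prop}

A strategy profile $\sigma$ is an \emph{equilibrium} if almost every type of every player plays a best reply. Play after each $m$ is then an equilibrium of $\Gamma(F^m)$.

\paragraph{Three key properties}
A profile is \emph{coordinated} if for each $m$ there is an action $a(m)$ that all players choose, $F^m$-almost surely, after $m$. The other two properties are defined for coordinated profiles.

Let $\beta_i(m_i)\in\Delta(A)$ be the distribution of $a(m_i,m_{-i})$ when the others follow $\sigma$. The profile has \emph{self-selecting communication} if almost every type $u$ of each player $i$ sends only messages that maximize $u\cdot\beta_i(m_i)$. Matching unanimous opponents is always the unique best action. Hence a coordinated profile is an equilibrium if and only if it has self-selecting communication.

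The profile is \emph{welfare consistent} if for each $m$ there are measurable weights $\lambda_i:U\to[0,\infty)$, with at least one $\lambda_i$ strictly positive everywhere, such that
\begin{equation}\label{eq:wc}
a(m)\in\arg\max_{b\in A}\ \sum_{i=1}^n\lambda_i(u^i)\,u^i_b
\qquad\text{for $F^m$-almost every }(u^1,\dots,u^n).
\end{equation}
This implies that, almost surely, no action is preferred by all players to the chosen one. In particular a common favorite is chosen, which HK call \emph{mutual-preference consistency}.

\paragraph{The two-action case}
Let $A=\{L,R\}$. Self-selection says that types who prefer $L$ maximize the probability of $L$ and the other types minimize it. This is HK's binary communication. Welfare consistency is equivalent to mutual-preference consistency. Indeed, if the event that everybody prefers the other action to $a(m)$ is null, then by independence some player almost surely prefers $a(m)$, and she can be given all the weight.

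\paragraph{Examples of equilibria satisfying all properties}
In a \emph{random dictatorship} each player announces her favorite, and that of player $i$ is played with a fixed probability $\alpha_i$. For rational $\alpha_i$ this can be done by cheap talk (Lemma \ref{lem:impl}). Truthful announcement is optimal, and (\ref{eq:wc}) holds with all the weight on the selected player.

\section{Definition of Communication-Proofness}\label{sec:cp}

Say that an outcome \emph{improves on $\sigma$ after $m$} if, under $F^m$, it gives almost every type of every player at least her continuation payoff, and gives a positive measure of types of some player strictly more.\footnote{HK ask for a weak gain for all types in the support and a strict gain for one. When two equilibria are compared this is equivalent, because best-reply payoffs are continuous in the type.}

\begin{defn}
A profile $\tau$ \emph{CP trumps} $\sigma$ after $m$ if it is an equilibrium of $\Gamma(F^m)$ with one round of communication, and it improves on $\sigma$ after $m$.
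\end{defn}

\begin{defn}
An equilibrium is \emph{strongly communication-proof} if it is not CP trumped after any $m$. It is \emph{weakly communication-proof} if every profile that CP trumps it after some $m$ is itself CP trumped, as an equilibrium for the distributions $F^m$.
\end{defn}

\begin{defn}
An equilibrium is \emph{efficient after communication} if, for every $m$, no measurable function $\phi:U^n\to\Delta(A^n)$ improves on it after $m$. No incentive constraint is imposed on $\phi$.
\end{defn}

\begin{rem}\label{rem:messages}
The renegotiation round may use any finite message sets. The baseline model of HK uses one fixed set in both rounds, although they also mention a countably infinite set and a different set for renegotiation. The proofs of Theorems \ref{thm:main} and \ref{thm:weak} apply unchanged to countable sets, so they also cover one fixed countably infinite language used in both rounds.
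\end{rem}

\section{Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $n\ge2$ and $k\ge2$. For every strategy profile $\sigma$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is coordinated, is welfare consistent, and has self-selecting communication.
\item $\sigma$ is a strongly communication-proof equilibrium.
\item $\sigma$ is an equilibrium that is efficient after communication.
\end{enumerate}
\end{thm}

\begin{proof}[Sketch of proof; the formal proof is in Appendices \ref{app:impl}--\ref{app:main}]
The weights in statement 1 certify statement 3, and 3 implies 2 by definition. The work lies in showing that 2 implies 1.

Lemma \ref{lem:coord} shows that any miscoordinated play can be replaced by a coordinated equilibrium that all types strictly prefer. With three or more players a fixed lottery suffices. With two players I mix three procedures: a random dictatorship, a random dictatorship over restricted menus, and a take-it-or-leave-it offer.

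Now suppose that the players coordinate on $a$ and that no weights exist. By separation (Lemma \ref{lem:sep}), there is a lottery over the other actions that can be cut, for each player, into pieces that are each liked by some of her types. If the number of pieces is minimal, almost no type likes two of them, since these could be merged. So no type wants to claim another type's piece. Lemma \ref{lem:guess} delivers the pieces through a game in which the players guess each other's claims.
\end{proof}

Welfare consistency cannot be replaced by Pareto efficiency at each type profile.

\begin{example}\label{ex:five}
Player 1 has two equally likely types $j\in\{1,2\}$, and player 2 has two equally likely types $l\in\{1,2\}$. The actions are $a$ and four actions $b_{jl}$. Measure payoffs as gains over $a$, before normalization. Action $b_{jl}$ gives types $j$ and $l$ the gains $(2,-1)$ if $j=l$ and $(-1,2)$ if $j\ne l$. It gives $-5$ to the other type of each player.

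At each profile $a$ is the unique maximizer of a weighted sum, with weights $(4,9)$ if $j=l$ and $(9,4)$ otherwise. So no pair of types agrees on a better lottery. Yet choosing $b_{jl}$ at profile $(j,l)$ gives every type an expected gain of $1/2$. All inequalities are strict, so the atoms can be replaced by small balls. By Theorem \ref{thm:main}, always playing $a$ is not strongly communication-proof.
\end{example}

\section{On Efficiency and Robustness}\label{sec:eff}

HK show that in their setting communication-proof equilibria are ordinal, interim efficient before the messages are sent, and independent of the type distribution. A third action changes this.

\begin{example}\label{ex:compromise}
Let $n=2$ and $k=3$, with types uniform on $U$. Each player announces her favorite. She also offers her second-best action as a compromise if its value exceeds $1/3$. If the favorites differ and both offer the same compromise, it is played. Otherwise a fair joint lottery selects one of the announced favorites.

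Each ordered pair of favorite and compromise has probability $1/18$. Announcing $a$ without an offer yields $u_a/2+1/6$. Adding the offer $b$, with $c$ the third action, changes this by
\[
\tfrac1{18}\big(u_b-\tfrac12(u_a+u_c)\big)=\tfrac1{12}\big(u_b-\tfrac13\big).
\]
Since $1/12<1/2$, the prescribed messages are optimal.

When an announced favorite is played, put all the weight on a player who announced it. When the favorites are $a$ and $c$ and the compromise $b$ is played, use the weights $1/|u_a-u_c|$. Up to a constant, the weighted sum is then $1$ at $a$ and at $c$, and exceeds $1$ at $b$. So the equilibrium is strongly communication-proof, and it uses cardinal information.

Every type earns at least what she earns under fair random dictatorship, and one third of the types earn more. Thus fair random dictatorship is strongly communication-proof but not interim efficient.
\end{example}

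Ordinality returns if the same strategies must work for all beliefs.

\begin{prop}\label{prop:robust}
Let $k\ge3$, and let $\sigma$ be a strongly communication-proof equilibrium for every profile of everywhere positive densities. Then there are probabilities $\alpha_1,\dots,\alpha_n$ such that, at almost every type profile, the outcome of $\sigma$ is that of the random dictatorship with these probabilities.
\end{prop}

Conversely, by Theorem \ref{thm:main}, every random dictatorship with rational probabilities is strongly communication-proof for every $F$. In the symmetric case, HK's one-parameter family of robust outcomes therefore shrinks to a single one.

\section{Weak Communication-Proofness}\label{sec:weak}

\begin{thm}\label{thm:weak}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $k=2$, then for every $F$ the weakly and the strongly communication-proof equilibria coincide.
\item[(ii)] If $k\ge3$, then there is a common, everywhere positive density for which some symmetric, weakly communication-proof equilibrium is neither coordinated nor mutual-preference consistent.
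\end{enumerate}
\end{thm}

\begin{proof}[Sketch of proof; the formal proof is in Appendix \ref{app:weak}]
With two actions, the improvements in Theorem \ref{thm:main} can be chosen to be strongly communication-proof themselves. For (ii), take an equilibrium in which almost everyone plays $a$. Some types like $b$ slightly more than $a$ and dislike $c$. An efficient improvement must protect them from $c$, and so must often give them $b$. Types who care almost only about $b$ would then imitate them, or else the same happens with $b$ and $c$ exchanged. Hence every improvement is inefficient and, by Theorem \ref{thm:main}, is CP trumped in turn.
\end{proof}

\section{General Miscoordination Payoffs}\label{sec:general}

Now let a type be a pair $(u,w)$. Here $u\in U$ is as before, and $w$ assigns to each miscoordinated action profile a payoff below $\min_au_a$. Types are independent across players, and the marginal distribution of $u$ has a density.

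\begin{prop}\label{prop:general}
If $n\ge3$, then Theorem \ref{thm:main} and Theorem \ref{thm:weak}(i) hold for these types.
\end{prop}

No relation between payoff dominance and risk dominance is needed. With two players, by contrast, Example 3 of HK has payoffs of this kind and an equilibrium that is weakly but not strongly communication-proof.

\section{Conclusion and Discussion}\label{sec:concl}

The central prediction of HK holds for all numbers of players and actions: an equilibrium that leaves no room for a Pareto-improving conversation never miscoordinates. Such an equilibrium also leaves no room for a fully informed planner. Ordinal communication and the equivalence of the weak and strong notions are special to two actions.

Two questions are not settled here. The improvements that I construct use finitely many messages, but the number depends on the posteriors. I do not know whether a number depending only on $n$ and $k$ suffices to rule out miscoordination. I also do not know whether Theorem \ref{thm:main} holds for two players with the payoffs of Section \ref{sec:general}.

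\appendix
\section{Formal Proofs}\label{app}

\subsection{Implementing Rules by Cheap Talk}\label{app:impl}

A \emph{rule} is a map $g:X_1\times\dots\times X_n\to\Delta(A)$, where the report sets $X_i$ are finite and all probabilities are rational. It defines a Bayesian game in which type $u$ earns $u\cdot g(r)$ at the report profile $r$.

\begin{lem}\label{lem:impl}
Every equilibrium of a rule has the same outcome as some coordinated equilibrium of the game with communication.
\end{lem}

\begin{proof}
Let $K$ be a common denominator of the probabilities. Each player sends her report together with an independent uniform element of $\mathbb Z/K\mathbb Z$. For each $r$, assign $Kg_a(r)$ residues to action $a$. All players choose the action assigned to the sum of their numbers. This sum is uniform whatever a single player sends. So a message containing the report $r_i$ yields the same lottery as $r_i$ does in the rule, and matching the others' action is optimal. Finally, delete unused messages.
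\end{proof}

A rational convex combination of rules is the rule in which the players report separately for each component and one component is then drawn. Equilibria of the components combine into an equilibrium of the mixture.

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Throughout, $G=(G_1,\dots,G_n)$ is any profile of distributions with densities.

\begin{lem}\label{lem:coord}
For every equilibrium of $\Gamma(G)$ that is not coordinated, there is a coordinated equilibrium with communication that gives almost every type of every player strictly more.
\end{lem}

\begin{proof}
Let $Q^i_c$ be the probability that all players other than $i$ choose $c$. A type of player $i$ who chooses $c$ earns $Q^i_cu_c$. We have $Q^i_c<1$, since otherwise $i$ would also choose $c$ and play would be coordinated. Thus any lottery $\ell\in\Delta(A)$ with $\ell_c\ge Q^i_c$ satisfies
\begin{equation}\label{eq:gain}
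u\cdot\ell\ \ge\ Q^i_cu_c+(1-Q^i_c)\min_eu_e\ >\ Q^i_cu_c .
\end{equation}
Let $S$ be the set of actions that every player uses with positive probability.

\medskip\noindent\textbf{Three or more players.}
There is a rational lottery $\ell$ with $\ell_c\ge Q^i_c$ for all $i$ and all $c\in S$. If $|S|\le1$, a point mass will do. If $|S|\ge2$, let $E_c$ be the event that at least $n-1$ players choose $c$. These events are disjoint because $n\ge3$. For $c\in S$ we have $\Pr(E_c)>Q^i_c$, since with positive probability some $j\ne i$ is the only player not choosing $c$. Hence $\sum_{c\in S}\max_iQ^i_c<1$, and $\ell$ exists.

If $i$ uses an action $c\notin S$ with positive probability, then $Q^i_c=0$. So (\ref{eq:gain}) applies to almost every type. Apply Lemma \ref{lem:impl} to the constant rule $\ell$.

\medskip\noindent\textbf{Two players.}
Let $p$ and $q$ be the action distributions of players 1 and 2, so that $Q^1=q$ and $Q^2=p$. An action that the opponent never uses is not a best reply. So $p$ and $q$ both have support $S$, and $|S|\ge2$. Let $a$ maximize $q$, let $b$ maximize $p$, and put
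\[
s=1-q_a,\qquad t=1-p_b .
\]
Relabel the players so that $0<s\le t$.

A type of player 1 who optimally chooses $c$ has $u_cq_c\ge u_eq_e$ for all $e$. Together with (\ref{eq:null}), this gives:
\begin{quote}
(RP) For $c\in S$, a mass of at least $p_c$ of player 1's types prefer $c$ to every other action $e$ with $q_e\ge q_c$. A mass of at least $q_c$ of player 2's types prefer $c$ to every other action $e$ with $p_e\ge p_c$.
\end{quote}

Given an equilibrium of a rule, say that a player \emph{secures} $y$ for $c$ if one of her reports leads to $c$ with probability at least $y$. In a mixture she secures the weighted average of what she secures in the components. By (\ref{eq:gain}) and Lemma \ref{lem:impl}, it suffices to find a rule in which player 1 secures $q_c$ and player 2 secures $p_c$, for every $c\in S$. I use three components.

\begin{description}
\item[Rule $\mathsf D$.] A fair coin selects a player, who picks her favorite in $S$. Both players secure $1/2$ for every $c\in S$.

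\item[Rule $\mathsf P$.] Player 1 reports a set of actions and player 2 proposes an action. The proposal is chosen if it is in the set, and $a$ is chosen otherwise. It is dominant for player 1 to report the actions that she prefers to $a$. Let player 2 best reply to this. Both players secure $1$ for $a$. By (RP), player 2 secures $p_c$ for every $c$.

\item[Rule $\mathsf R$.] A fair coin selects a player $i$, who picks her favorite in $S_i$, where $S_1=\{c:q_c\ge q_b\}$ and $S_2=\{c:p_c\ge p_a\}$. Both menus contain $a$ and $b$. Player $i$ secures $1/2$ for every $c\in S_i$. By (RP), player 1 secures $(1+q_a)/2=1-s/2$ for $a$, and player 2 secures $1-t/2$ for $b$.
\end{description}

\emph{Case 1: $s\ge1/2$.} All $p_c$ and $q_c$ are at most $1/2$, so $\mathsf D$ suffices.

\emph{Case 2: $s<1/2$, and $p_c\le1/2$ for all $c\ne a$.} Use $\theta\mathsf D+(1-\theta)\mathsf P$, with $\theta$ rational and slightly below $2s$. For $a$, both players secure $1-\theta/2>q_a\ge p_b\ge p_a$. Let $c\in S\setminus\{a\}$. Player 2 secures $p_c$ in both components. If $|S|\ge3$, then $q_c<s$, and player 1 secures $\theta/2\ge q_c$. If $S=\{a,c\}$, then $p_a\ge p_c$, so by (RP) player 1 secures $(1+s)/2$ in $\mathsf D$. In the mixture she secures $\theta(1+s)/2\ge s=q_c$.

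\emph{Case 3: $b\ne a$ and $s\le t<1/2$.} This is the only remaining case. Let $\mathsf Z=\eta\mathsf D+(1-\eta)\mathsf R$, and use $\theta\mathsf Z+(1-\theta)\mathsf P$. First set $\eta=t$ and $\theta=s/t\le1$. In $\mathsf Z$, player 2 secures
\begin{align*}
\tfrac t2+(1-t)\big(1-\tfrac t2\big)=1-t+\tfrac{t^2}2&>p_b&&\text{for }b,\\
\tfrac12>t&\ge p_c&&\text{for }c\in S_2\setminus\{b\},\\
\tfrac t2&>p_c&&\text{for }c\in S\setminus S_2 .
\end{align*}
The last line holds because $p_c<p_a$ and $p_c+p_a\le t$. In the whole mixture, player 1 secures
\begin{align*}
1-\theta\big(\tfrac t2+(1-t)\tfrac s2\big)>1-s&=q_a&&\text{for }a,\\
\tfrac\theta2=\tfrac s{2t}>s&\ge q_c&&\text{for }c\in S_1\setminus\{a\},\\
\tfrac{\theta t}2=\tfrac s2&>q_c&&\text{for }c\in S\setminus S_1 .
\end{align*}
The last line holds because $q_c<q_b$ and $q_c+q_b\le s$. All six comparisons are strict, so they persist at nearby rational $(\eta,\theta)\in[0,1]^2$. Player 2 also secures $p_c$ in $\mathsf P$, and hence in the mixture.
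\end{proof}

For the next two lemmas fix $a\in A$. Put $B=A\setminus\{a\}$ and $d(u)=(u_b-u_a)_{b\in B}$. For $x\in\R^B_{++}$ let
\[
\gamma_i(x)=G_i\{u: d(u)\cdot x>0\}.
\]
This function is invariant under positive scaling. It is continuous by (\ref{eq:null}) and dominated convergence. Call $x\in\R^B_{++}$ \emph{attractive to $i$} if $\gamma_i(x)>0$. Let $C_i$ be the set of nonempty finite sums of vectors attractive to $i$. It is an open convex cone, possibly empty.

\begin{lem}\label{lem:sep}
If $\bigcap_iC_i=\emptyset$, then there are weights as in (\ref{eq:wc}) for the action $a$ and the distributions $G$.
\end{lem}

\begin{proof}
Suppose that some $C_i$ is empty. Then almost every type of $i$ has $d(u)\cdot x\le0$ for all rational $x\in\R^B_{++}$, and so $d(u)\le0$. Give $i$ weight $1$ and the others weight $0$.

Otherwise $C_1\times\dots\times C_n$ is a nonempty open convex cone that is disjoint from the subspace $\{(z,\dots,z):z\in\R^B\}$. Separation gives $\rho^1,\dots,\rho^n\in\R^B$, not all zero, with $\sum_i\rho^i=0$ and $\sum_i\rho^i\cdot x^i\ge0$ whenever $x^i\in C_i$ for all $i$. Scaling all but one of the $x^i$ toward zero shows that $\rho^i\cdot x\ge0$ on $C_i$.

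Almost every type $u$ of $i$ lies in the support of $G_i$ and has $d_b(u)\ne0$ for all $b$. For such $u$, I claim that
\[
\lambda\,d(u)\le\rho^i\quad\text{for some }\lambda\ge0 .
\]
If all coordinates of $d(u)$ are negative, take $\lambda$ large. Otherwise the set $\{x\in\R^B_{++}:d(u)\cdot x>0\}$ is nonempty, and hence dense in $\{x\ge0:d(u)\cdot x\ge0\}$. Its elements are attractive, because $u$ is in the support. So $\rho^i\cdot x\ge0$ whenever $x\ge0$ and $d(u)\cdot x\ge0$, and Farkas' lemma gives $\lambda$.

Let $\lambda_i(u)$ be the least such $\lambda$. It is the maximum of $0$ and the ratios $\rho^i_b/d_b(u)$ with $d_b(u)<0$, so it is measurable. Put $\lambda_i=1$ on the remaining $G_i$-null set. Then $\sum_i\lambda_i(u^i)d(u^i)\le\sum_i\rho^i=0$ almost surely. Some $\rho^j$ has a negative coordinate, and this forces $\lambda_j>0$ everywhere.
\end{proof}

\begin{lem}\label{lem:guess}
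If $\bigcap_iC_i\ne\emptyset$, then some coordinated equilibrium with communication gives almost every type at least $u_a$, and gives a positive measure of types of every player strictly more.
\end{lem}

\begin{proof}
The intersection is an open cone, so it contains a rational vector $z$ with $\sum_bz_b=1$.

\emph{Step 1: disjoint demands.} For each $i$ write $z=x^i_1+\dots+x^i_{L_i}$, with all terms attractive to $i$ and $L_i$ minimal. Let $T^i_l=\{u:d(u)\cdot x^i_l>0\}$. In any such shortest decomposition these sets are disjoint up to $G_i$-null sets. Otherwise the sum of two terms would be attractive, and the decomposition could be shortened.

\emph{Step 2: equal masses.} The decomposition can be chosen so that all the sets $T^i_l$ have the same mass $\bar\gamma_i>0$. This is trivial if $L_i=1$. If $L_i\ge2$, then $\gamma_i(z)=0$ by minimality, and so
\[
\gamma_i(x^i_l+tz)=\gamma_i(x^i_l/t+z)\to0\quad\text{as }t\to\infty .
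\]
Let $\bar\gamma_i=\min_l\gamma_i(x^i_l)$. By continuity there are $t_l\ge0$ with $\gamma_i(x^i_l+t_lz)=\bar\gamma_i$. Replace each $x^i_l$ by $(x^i_l+t_lz)/(1+\sum_{l'}t_{l'})$. This is again a shortest decomposition of $z$, so Step 1 applies to it.

\emph{Step 3: a guessing rule.} Number the players cyclically. Player $i$ reports a label $l_i\in\{0,1,\dots,L_i\}$. For each $b\in B$ she also reports a guess $h_i(b)\in\{1,\dots,L_{i+1}\}$ of the next player's label. The rule draws $b$ from $z$. It chooses $b$ if $h_i(b)=l_{i+1}$ for all $i$, and it chooses $a$ otherwise.

Let a type in $T^i_l$ report the label $l$, and let a type in none of these sets report $0$. Independently of her type, let player $i-1$ guess $h_{i-1}(b)=l$ with probability $x^i_{l,b}/z_b$.

Suppose that player $i$ reports a label $l\ge1$ and arbitrary guesses, and that $b$ is drawn. Condition on all the guesses. The labels of the players $j\ne i$ are still independent, and $l_j$ equals any given element of $\{1,\dots,L_j\}$ with probability $\bar\gamma_j$. So the guesses about these players are all correct with probability $\prod_{j\ne i}\bar\gamma_j$, whatever the guesses are. The guess about $i$ is correct with probability $x^i_{l,b}/z_b$. Summing over $b$, type $u$ earns
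\[
u_a+\Big(\prod_{j\ne i}\bar\gamma_j\Big)\,d(u)\cdot x^i_l .
\]
This does not depend on her guesses. The label $0$ yields $u_a$. By Step 1 the prescribed label is optimal for almost every type. The types in $\bigcup_lT^i_l$ earn more than $u_a$, and the others earn $u_a$. Apply Lemma \ref{lem:impl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{$2\Rightarrow1$.} Apply the lemmas with $G=F^m$, for each $m$. By Lemma \ref{lem:coord}, $\sigma$ is coordinated. By Lemma \ref{lem:guess}, the cones for $a=a(m)$ have empty intersection, so Lemma \ref{lem:sep} gives welfare consistency. A coordinated equilibrium has self-selecting communication.

\emph{$3\Rightarrow2$.} The outcome of a trumping equilibrium is a function $\phi$ that improves on $\sigma$.

\emph{$1\Rightarrow3$.} By Section \ref{sec:prop}, $\sigma$ is an equilibrium. Fix $m$, put $a=a(m)$, and take all probabilities under $F^m$. Let $\rho^i_b$ be the essential supremum of $\lambda_i(u^i)d_b(u^i)$. By (\ref{eq:wc}) and independence, these numbers are finite and $\sum_i\rho^i\le0$.

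Suppose that $\phi$ gives almost every type at least $u_a$. For $b\in B$, let $x^i_b(u)$ be the probability that $\phi$ coordinates on $b$, conditional on $u^i=u$. This type earns at most
\begin{equation}\label{eq:bound}
u_a+d(u)\cdot x^i(u).
\end{equation}
Hence, almost everywhere,
\[
\rho^i\cdot x^i(u)\ \ge\ \lambda_i(u)\,d(u)\cdot x^i(u)\ \ge\ 0 .
\]
The mean of $x^i$ is a vector $z\ge0$ that does not depend on $i$, and $\sum_i\rho^i\cdot z\le0$. So both inequalities are equalities almost everywhere.

Take $j$ with $\lambda_j>0$. For almost every $u$, we have $d(u)\cdot x^j(u)=0$, no coordinate of $d(u)$ is zero, and $\rho^j_b=\lambda_j(u)d_b(u)$ whenever $x^j_b(u)>0$. If such a type has $x^j(u)\ne0$, then $x^j(u)$ is positive at two distinct actions $b$ and $c$. Therefore $\rho^j_b,\rho^j_c\ne0$ and $\rho^j_c\,d_b(u)=\rho^j_b\,d_c(u)$. By (\ref{eq:null}) these types form a null set. Thus $z=0$, so every $x^i$ vanishes almost everywhere. By (\ref{eq:bound}), almost no type earns more than $u_a$.
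\end{proof}

\subsection{Proof of Proposition \ref{prop:robust}}

I use Hylland's (1980) theorem; see Dutta, Peters and Sen (2007, Theorem 1, and the 2008 erratum). Let $k\ge3$, and let $V$ be the set of $v\in[0,1]^A$ that equal $1$ at exactly one action and $0$ at some action. Suppose that a map $V^n\to\Delta(A)$ is strategy-proof for expected-utility maximizers, and that it chooses a common favorite with probability one whenever there is one. Then it is a random dictatorship.

All positive densities have the same null sets, so the function $a(m)$ given by Theorem \ref{thm:main} is the same for all of them. For $\nu\in\prod_i\Delta(M_i)$, let $g(\nu)$ be the induced distribution of $a(m)$. The map $g$ is continuous.

Let $Z_i\subseteq U\times\Delta(M_i)$ be the support of the law of $(u,\mu_i(u))$ when $u$ is uniform. It contains $(u,\mu_i(u))$ for almost every $u$. Since it is closed and $\Delta(M_i)$ is compact, it projects onto all of $U$. So we may modify $\mu_i$ on a null set to make $(u,\mu_i(u))\in Z_i$ for every $u$. Put
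\[
\phi(u^1,\dots,u^n)=g\big(\mu_1(u^1),\dots,\mu_n(u^n)\big).
\]

Fix a type profile. By the definition of $Z_i$, there is a sequence of positive densities under which each player's type and mixed message converge in probability to $(u^i,\mu_i(u^i))$. Along this sequence, no player gains ex ante by always sending a fixed mixed message. In the limit this says that no player gains by misreporting to $\phi$ at the given profile. If the $u^i$ share a unique favorite, then mutual-preference consistency shows in the limit that $\phi$ chooses it with probability one.

Every type with a unique favorite is proportional to $\kappa\mathbf 1+v$ for some $\kappa>0$ and $v\in V$. For fixed $(\kappa_1,\dots,\kappa_n)$, Hylland's theorem shows that $\phi$ is a random dictatorship, with probabilities $\alpha_j(\kappa_1,\dots,\kappa_n)$. It remains to show that these are constant.

By strategy-proofness, $v^i\cdot\phi$ does not depend on $\kappa_i$. Choose a profile in which player $j$ has favorite $a$ and all others have favorite $b\ne a$. Then $v^i\cdot\phi=\alpha_jv^i_a+(1-\alpha_j)v^i_b$ and $v^i_a\ne v^i_b$. So $\alpha_j$ does not depend on $\kappa_i$, for any $i$ and $j$. \qed

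\subsection{Proof of Theorem \ref{thm:weak}}\label{app:weak}

By definition, an equilibrium is weakly communication-proof if and only if it is not CP trumped, after any $m$, by an equilibrium that is strongly communication-proof for $F^m$.

\paragraph{Part (i)}
Let $\mathsf V_a$ be the rule in which the players report their favorites, and $a$ is chosen unless all report the other action. Consider any rational mixture of such rules and dictatorships. Truthful reporting is dominant, and the chosen action is always some player's reported favorite. By Theorem \ref{thm:main}, the implementation in Lemma \ref{lem:impl} is strongly communication-proof. It suffices to show that such a mixture trumps any equilibrium $\sigma$ that is not strongly communication-proof.

By Theorem \ref{thm:main} and Section \ref{sec:prop}, there are two possibilities. The first is that after some $m$ the players coordinate on $a$, while with positive probability they all prefer the other action. Then $\mathsf V_a$ trumps $\sigma$.

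The second is that play after some $m$ is not coordinated. If $n\ge3$, take the lottery $\ell$ from Lemma \ref{lem:coord}. Every type weakly prefers $\sum_a\ell_a\mathsf V_a$ to $\ell$, so this mixture trumps $\sigma$. If $n=2$, the rule in Lemma \ref{lem:coord} is already of the required kind. Indeed, $S=A$, so $\mathsf D$ is a random dictatorship. Rule $\mathsf R$ is used only when $a\ne b$, and then it equals $\mathsf D$. In $\mathsf P$ it is a best reply for player 2 to propose her favorite, which gives $\mathsf V_a$.

\paragraph{Part (ii)}
Fix distinct actions $a,b,c$ and a small $\varepsilon>0$. The constants in $O(\varepsilon)$ below depend only on $n$. Choose four disjoint compact balls of positive radius in $U$, on which the following hold:
\begin{align*}
T_b&:\ u_b\ge1-\varepsilon\text{ and }u_c>u_a, & T_{ab}&:\ u_b>u_a\ge\tfrac12-\varepsilon,\\
T_c&:\ u_c\ge1-\varepsilon\text{ and }u_b>u_a, & T_{ac}&:\ u_c>u_a\ge\tfrac12-\varepsilon .
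\end{align*}
For $p\in\Delta(A)$ with full support, let $U_e$ be the set of types for which $e$ is the unique maximizer of $u_ep_e^{\,n-1}$. These sets are open and nonempty, and they cover $U$ up to a null set. Choose $p_a>1-\varepsilon$ so close to $1$ that the four balls lie in $U_a$. Then choose an everywhere positive density that gives mass $p_e$ to each $U_e$ and mass $(1-\varepsilon)/4$ to each ball.

Let $\sigma$ use a single message, and let the types in $U_e$ play $e$. This is a symmetric equilibrium. It is not coordinated. When all types lie in $T_b$ they play $a$, although their common favorite is $b$.

Suppose that a strongly communication-proof equilibrium $\tau$ trumps $\sigma$. By Theorem \ref{thm:main}, $\tau$ is coordinated and welfare consistent. For a profile $T=(T^1,\dots,T^n)$ of balls, let $\phi_e(T)$ be the probability that $\tau$ selects $e$, conditional on $u^i\in T^i$ for all $i$.

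Almost every type in $T_{ab}$ earns at least $(\frac12-\varepsilon)(1-\varepsilon)^{n-1}$ under $\tau$. If her outcome lies outside $\{a,b\}$ with probability $y$, she earns at most $(1-y)(\frac12+\varepsilon)+2\varepsilon$. So $y=O(\varepsilon)$. Every profile of her opponents' balls has probability $((1-\varepsilon)/4)^{n-1}$. Hence $\phi_a(T)+\phi_b(T)=1-O(\varepsilon)$ whenever $T$ includes $T_{ab}$. The same argument for $T_{ac}$ gives
\begin{equation}\label{eq:w1}
\phi_b(T)=O(\varepsilon)\quad\text{if $T$ includes $T_{ac}$.}
\end{equation}
If $T$ does not include $T_{ac}$, then all players prefer $b$ to $a$, so $\phi_a(T)=0$ by welfare consistency. Therefore
\begin{equation}\label{eq:w2}
\phi_b(T)=1-O(\varepsilon)\quad\text{if $T$ includes $T_{ab}$ but not $T_{ac}$.}
\end{equation}
Both statements also hold with $b$ and $c$ exchanged.

Fix a profile $T^*$ that includes $T_b$ and $T_c$ and no other ball. One of $\phi_b(T^*)$ and $\phi_c(T^*)$ is at most $1/2$, and by symmetry we may assume that it is $\phi_b(T^*)$. Let $i$ be a player whose ball in $T^*$ is $T_b$. Let her types in $T_b$ deviate to the average message distribution of her types in $T_{ab}$, and then match the others' action. Compare the probability of $b$, averaged over $T_b$, before and after this deviation.
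\begin{itemize}
\item If the opponents' balls include $T_{ac}$, it falls by at most $O(\varepsilon)$, by (\ref{eq:w1}).
\item If they do not include $T_{ac}$, it falls by at most $O(\varepsilon)$, by (\ref{eq:w2}). If they are those of $T^*$, it rises by at least $\frac12-O(\varepsilon)$.
\item The event that some opponent lies in none of the balls has probability $O(\varepsilon)$.
\end{itemize}
The payoff of a type in $T_b$ is within $\varepsilon$ of her probability of $b$. So the average gain from the deviation is at least $\frac12\,4^{-(n-1)}-O(\varepsilon)$. This is positive for small $\varepsilon$, which contradicts that $\tau$ is an equilibrium. Hence $\sigma$ is weakly communication-proof. \qed

\subsection{Proof of Proposition \ref{prop:general}}

After any messages the types remain independent and $u$ still has a density, so (\ref{eq:null}) applies. Payoffs under a rule depend only on $u$. For $n\ge3$, the proofs of Theorems \ref{thm:main} and \ref{thm:weak}(i) use the miscoordination payoff in three places, and each needs only $w<\min_eu_e$.

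First, matching unanimous opponents is the unique best reply. Second, a type who chooses $c$ when $Q^i_c<1$ earns strictly less than $Q^i_cu_c+(1-Q^i_c)\min_eu_e$, which is what (\ref{eq:gain}) is used for. Third, miscoordination pays less than $u_a$, which gives (\ref{eq:bound}), with $x^i$ now a function of $(u,w)$. The rest of both proofs is unchanged. \qed

\end{document}
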